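# An invariance principle for last-passage percolation in layered environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berezin and Strahov proved that exponential last-passage percolation in a layered environment converges in finite-dimensional distributions to the critical process of random matrix products. They assumed that the three parameters $n\ll\nu\ll\ell$ are polynomially separated. We remove every relation between the parameters, allow arbitrary layers, and prove locally uniform convergence. We then show that the limit is universal: the exponential law can be replaced by any nondegenerate nonnegative law with $p>2$ moments. Convergence is locally uniform when $p>3$, and the exponent $3$ cannot be lowered. Universality is not restricted to thin rectangles.

## 1. Introduction

### 1.1 The model

Let $\nu\ge1$, and let $b_1,b_2,\ldots\ge\nu$ be real numbers with $\sum_j b_j^{-2}=\infty$. Let $X_{ij}$ be independent copies of a random variable $X\ge0$ with mean $1$ and variance $\sigma^2\in(0,\infty)$. The site in row $i\ge0$ and column $j\ge1$ has weight
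$$w_{ij}=\frac{X_{ij}}{i+b_j}.$$
A *path* increases one coordinate by one at each step. Its weight $w(\pi)$ is the sum of the weights of its sites. Let $T_n(m)$ be the largest weight of a path from $(0,1)$ to $(n-1,m)$, with $T_n(0)=0$. A maximizing path is a *geodesic*. Put
$$\mu_m=\sum_{j\le m}\frac1{b_j},\qquad \tau_m=\sum_{j\le m}\frac1{b_j^2},\qquad m(t)=\max\{m\ge0:\tau_m\le t\},$$
$$H_n(t)=T_n(m(t))-\mu_{m(t)} .$$

The environment is *layered* if $b_j$ runs periodically through $\nu,\nu+1,\dots,\nu+\ell-1$. In that case we write $h=\tau_\ell$, so that $\nu^{-2}\le h\le 2/\nu$. For exponential $X$, the variable $T_n(k\ell)$ is the last-passage time $\mathfrak T(k)$ through $k$ identical blocks studied in [BS].

### 1.2 Previous results

The *critical process* $\mathfrak C$ is the continuous process on $(0,\infty)$ whose finite-dimensional distributions are Fredholm determinants of the extended critical kernel [BS, §2.2]. To my knowledge, the best available result on convergence of this model to $\mathfrak C$ is the following.

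**Theorem** (Berezin–Strahov [BS, Theorem 2.2]). *Let $X$ be exponential and the environment layered. Let the integers $n,\nu,\ell$ tend to infinity with $n^{1+\delta}\le\nu$ and $\nu^{1+\delta}\le\ell$ for some $\delta>0$. Then, in finite-dimensional distributions,*
$$T_n(\lfloor t\nu\rfloor\ell)-\lfloor t\nu\rfloor\mu_\ell-\log n\longrightarrow\mathfrak C(t).\tag{1.1}$$

The centering in [BS] differs from this one by $o(1)$, since $\mu_\ell=\log\frac{\nu+\ell}{\nu}+\frac{\ell}{2\nu(\nu+\ell)}+O(\nu^{-2})$. The authors remark, without proof, that the growth condition can be relaxed. Their argument uses an exact determinantal formula for exponential weights.

The critical kernel was found by Akemann, Burda and Kieburg [ABK] and by Liu, Wang and Wang [LWW]. Ahn [A] constructed the corresponding line ensemble as a locally uniform limit of nonintersecting Brownian motions with drifts. He also proved its universality for the largest singular values of a class of unitarily invariant matrix products. Rahman [R] obtained the one-time law through Brownian last-passage percolation. These works do not treat lattice percolation with general weights.

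For i.i.d. weights with $p$ moments, Bodineau and Martin [BM] proved Tracy–Widom universality in thin $m^a\times m$ rectangles with $a<\frac37(1-\frac2p)$; see also Baik and Suidan [BaS]. McKeown and Zhang [MZ] extended this to the directed landscape. Those results concern a homogeneous environment and a different limit.

### 1.3 New results

All limits are along a sequence of values of $n$ and environments $(b_j)$, with the law of $X$ fixed. *Locally uniform convergence* means convergence in law for the uniform metric on each compact subinterval of $(0,\infty)$.

**Theorem 1 (no growth conditions).** *Let $X$ be exponential. If $n\to\infty$ and $\nu\to\infty$, then $H_n-\log n$ converges locally uniformly to $\mathfrak C$.*

The sequence $(b_j)$ is otherwise arbitrary. In a layered environment with any $\ell\ge1$,
$$T_n(\lfloor t/h\rfloor\ell)-\lfloor t/h\rfloor\mu_\ell=H_n(h\lfloor t/h\rfloor),\tag{1.2}$$
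so this process, minus $\log n$, converges locally uniformly to $\mathfrak C$. If $\ell/\nu\to\infty$, then $\nu h\to1$, and (1.1) holds for every $n\to\infty$. If $\ell/\nu\to\lambda\in(0,\infty)$, the limit in (1.1) becomes $\mathfrak C(\lambda t/(1+\lambda))$.

Write $\mathfrak C_\sigma(t)=\sigma^2\mathfrak C(t/\sigma^2)$.

**Theorem 2 (universality).** *Suppose that $\mathbb EX^p<\infty$ for some $p>2$, and that $n,\nu\to\infty$.*

*(a) If $n=o(\nu)$, then $H_n-\sigma^2\log n\to\mathfrak C_\sigma$, for arbitrary $(b_j)$.*

*(b) There is $\varepsilon_p>0$ with the following property. If the environment is layered and $\min(n,\ell)\le\exp(\nu^{\varepsilon_p})$, then there are deterministic constants $c_{n,\nu,\ell}$, independent of $t$, such that*
$$T_n(\lfloor t/h\rfloor\ell)-\lfloor t/h\rfloor\mu_\ell-c_{n,\nu,\ell}\longrightarrow\mathfrak C_\sigma(t).$$

*Both limits hold in finite-dimensional distributions. They hold locally uniformly if $p>3$.*

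For example, if $\ell$ is at most polynomial in $\nu$, part (b) allows $n$ to grow arbitrarily fast.

**Proposition 3 (sharpness).** *Take $b_j=\nu$ for all $j$.*

*(i) For every $p\in(2,3)$ there are a law with $\mathbb EX^p<\infty$ and a sequence $n\to\infty$ with $n=o(\nu)$ such that no constant recentering of $H_n$ converges locally uniformly.*

*(ii) There is no $y>0$ for which the hypothesis $n=o(\nu)$ in Theorem 2(a) can be replaced by $n\le y\nu$.*

I do not treat non-exponential weights when both $n$ and $\ell$ exceed $\exp(\nu^{\varepsilon_p})$, or uniform convergence at $p=3$. The constant in Theorem 2(b) is defined through a median and is not computed in closed form.

The proofs show that the fluctuations come from the first rows, while the remaining rows contribute an almost deterministic amount. No kernel asymptotics are needed. We use (1.1) only once, along one sequence of parameters, to identify the limit.

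### 1.4 Notation and quoted tools

Fix $0<t_0<t_1<\infty$. Constants $C$ may depend on $t_0,t_1,p$ and the law of $X$. We write $\xi_{ij}=X_{ij}-1$, and $\mathrm{Exp}(r)$ for the exponential law of rate $r$. "Above" means in a row of larger index. We use four standard results.

**Burke property** ([BCS], [E, §4], [EJS, Proposition 4.7]). Take independent weights as follows, with all rates positive: $\mathrm{Exp}(a_i+b_j)$ at $(i,j)$, $\mathrm{Exp}(a_i+z)$ at $(i,0)$, and $\mathrm{Exp}(b_j-z)$ at $(i_0-1,j)$, for $i\ge i_0$ and $j\ge1$. Give the corner $(i_0-1,0)$ weight $0$, and let $G$ be the last-passage time from it. In each fixed column, the increments $G(i,j)-G(i-1,j)$ are independent $\mathrm{Exp}(a_i+z)$ variables. In each fixed row, the increments $G(i,j)-G(i,j-1)$ are independent $\mathrm{Exp}(b_j-z)$ variables.

**Sakhanenko's coupling** [S]. Let $p>2$. Independent centered variables $\zeta_1,\dots,\zeta_r$ can be coupled with independent centered Gaussian variables $g_1,\dots,g_r$ of the same variances so that
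$$\mathbb E\max_{k\le r}\Big|\sum_{j\le k}(\zeta_j-g_j)\Big|^p\le C_p\sum_{j\le r}\mathbb E|\zeta_j|^p .$$

**Talagrand's inequality** [T, §4.1]. Let $\omega=(\omega_Q)$ have finitely many independent coordinates. Suppose that for each $\omega$ there are $\alpha_Q(\omega)\ge0$ with $\sum_Q\alpha_Q(\omega)^2\le v$ and
$$F(\omega)-F(\omega')\le\sum_Q\alpha_Q(\omega)\mathbf 1\{\omega_Q\ne\omega'_Q\}\quad\text{for all }\omega'.$$
Then $\mathbb P(|F-\operatorname{med}F|\ge x)\le4e^{-x^2/(4v)}$.

**Maximal inequality.** By the Doob and Marcinkiewicz–Zygmund inequalities, for deterministic $c_j$ and an interval $I$,
$$\Big\|\max_{I'\subset I}\Big|\sum_{j\in I'}c_j\xi_{ij}\Big|\Big\|_p\le C\Big(\sum_{j\in I}c_j^2\Big)^{1/2}.\tag{1.3}$$
Here and below $I'$ ranges over subintervals of $I$.

## 2. Exponential weights

We will later need to perturb the row parameters. In this section, therefore, the weights are independent $\mathrm{Exp}(a_i+b_j)$ variables with
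$$a_0=0,\qquad i/2\le a_i\le 2i\quad(i\ge1).$$
Write $T_n^a$ and $H_n^a$ for the corresponding quantities. Theorem 1 concerns $a_i=i$.

**Proposition 4.** *For all $1\le R\le n$ and $0<\varepsilon\le1$,*
$$\mathbb P\Big(\max_{m:\,t_0\le\tau_m\le t_1}\Big|T_n^a(m)-T_R^a(m)-\sum_{i=R}^{n-1}\frac1{a_i}\Big|>\varepsilon\Big)\le C\big(\varepsilon^{-1}R^{-1/4}+\nu^{-2}\big),$$
*where $C$ depends only on $t_0,t_1$.*

*Proof.* We compare with stationary models, a method used in [BCS, CP]. Let $\eta_i,\eta_j'$ be further independent $\mathrm{Exp}(1)$ variables.

For $0<z\le\nu/2$, let $G^z$ be the model of the Burke property with $i_0=0$ and boundary weights $\eta_i/(a_i+z)$ and $\eta'_j/(b_j-z)$. For $z=0$, let $G^0$ be the model with $i_0=1$ and weights $\eta_i/a_i$ in column $0$. Its boundary row is the original row $0$, which has the required law because $a_0=0$.

*Step 1: stationary increments are uniformly concentrated.* For $0\le z\le \nu/2$ and $1\le N<N'\le2N$, put
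$$V(m)=G^z(N'-1,m)-G^z(N-1,m)-\sum_{i=N}^{N'-1}\frac1{a_i+z}.$$
For fixed $m$, this is a sum of independent centered exponentials with total variance at most $4/N$. The fourth moment of such a sum is at most $9$ times its squared variance. Hence $\mathbb EV(m)^4\le CN^{-2}$.

Split $\{m:\tau_m\le t_1\}$ into at most $Nt_1+1$ intervals according to the value of $\lfloor N\tau_m\rfloor$. On an interval with first point $m'$, the process $V(m)-V(m')$ is the difference of the centered sums of increments along rows $N'-1$ and $N-1$. Each sum has independent centered exponential terms, of total variance $\sum_j(b_j-z)^{-2}\le4/N$. Doob's inequality and summation over the intervals give
$$\mathbb E\max_{\tau_m\le t_1}V(m)^4\le C/N .$$
Apply this with $N=R,2R,4R,\dots$ and $N'=\min(2N,n)$. Since $\sum_{i\ge R}(a_i^{-1}-(a_i+z)^{-1})\le Cz/R$, we obtain
$$\mathbb E\max_{\tau_m\le t_1}\Big|G^z(n-1,m)-G^z(R-1,m)-\sum_{i=R}^{n-1}\frac1{a_i}\Big|\le C\Big(R^{-1/4}+\frac zR\Big).\tag{2.1}$$

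*Step 2: comparison.* The $G^0$-geodesic to $(R-1,m)$ must meet the geodesic from $(0,1)$ to $(n-1,m)$. Exchanging their portions after a common site gives
$$T_n^a(m)-T_R^a(m)\le G^0(n-1,m)-G^0(R-1,m).\tag{2.2}$$

Let $z=\min(\sqrt R,\nu/2)$, and let $m_*$ be the first column with $\tau_{m_*}\ge t_0$. Let $\mathcal E$ be the event that the $G^z$-geodesic to $(n-1,m_*)$ makes its first step along row $-1$.

On $\mathcal E$, the same is true of the $G^z$-geodesic to $(n-1,m)$ for every $m\ge m_*$. Otherwise the two geodesics would separate and meet again, contradicting almost sure uniqueness. The $G^z$-geodesic to $(n-1,m)$ then meets the geodesic from $(0,1)$ to $(R-1,m)$. Exchanging portions gives, on $\mathcal E$,
$$T_n^a(m)-T_R^a(m)\ge G^z(n-1,m)-G^z(R-1,m)\qquad(m\ge m_*).\tag{2.3}$$

*Step 3: $\mathbb P(\mathcal E^c)\le Cz^{-2}$.* Put $y=z/2$. After enlarging $C$, we may assume $y\ge\max(1,6/t_0)$. Then
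$$\sum_{i\ge0}(a_i+y)^{-2}\le3/y\le t_0/2.$$
For $x\in\{y,z\}$, write $g_x=G^x(n-1,m_*)$ as the sum of the increments along column $0$ and along row $n-1$. Each of the two sums has bounded variance, so $\operatorname{Var}g_x\le C$. Moreover,
$$\mathbb Eg_z-\mathbb Eg_y=(z-y)\Big[\sum_{j\le m_*}\frac1{(b_j-z)(b_j-y)}-\sum_{i<n}\frac1{(a_i+z)(a_i+y)}\Big]\ge\frac{zt_0}4 .$$
On $\mathcal E^c$, the geodesic for $g_z$ collects no weight from row $-1$. The weights in column $0$ are larger for $y$ than for $z$, so $g_y\ge g_z$ on this event. Chebyshev's inequality proves the claim.

Finally, $z/R\le R^{-1/2}$ and $z^{-2}\le R^{-1}+4\nu^{-2}$. The proposition follows from (2.1)–(2.3) and Markov's inequality. ∎

For independent standard Brownian motions $B_0,B_1,\dots$, define
$$L_n^a(t)=\max_{0=s_0\le\dots\le s_n=t}\ \sum_{i=0}^{n-1}\big[B_i(s_{i+1})-B_i(s_i)-a_i(s_{i+1}-s_i)\big].$$
We omit the superscript when $a_i=i$. The next lemma is the argument of Glynn and Whitt [GW].

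**Lemma 5.** *For fixed $a$, as $\nu\to\infty$, the processes $H_R^a$ converge in law to $L_R^a$, uniformly on $[0,t_1]$ and jointly for finitely many fixed $R$.*

*Proof.* The processes $S_i(t)=\sum_{j\le m(t)}(w_{ij}-1/b_j)$ are independent and have independent increments. Their means tend to $-a_it$ and their variances to $t$, uniformly on $[0,t_1]$. Also $\sum_{j\le m(t_1)}\mathbb Ew_{ij}^4\le C\nu^{-2}$. Hence $S_i$ converges to $B_i(t)-a_it$, and $\max_{i<R,\,j\le m(t_1)}w_{ij}\to0$ in probability.

Now $H_R^a(t)$ differs from
$$\max_{0=s_0\le\dots\le s_R=t}\sum_{i<R}\big(S_i(s_{i+1})-S_i(s_i)\big)$$
by at most $R\max w_{ij}$, which accounts for the sites where a path enters a new row. The displayed functional is Lipschitz for the uniform norm. ∎

*Proof of Theorem 1.* In Proposition 4, fix $a,R,n$ and let $b_j=\nu\to\infty$. Lemma 5 gives
$$\mathbb P\Big(\sup_{[t_0,t_1]}\Big|L_n^a-L_R^a-\sum_{i=R}^{n-1}\frac1{a_i}\Big|>\varepsilon\Big)\le C\varepsilon^{-1}R^{-1/4}.\tag{2.4}$$
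Here and below we apply the proposition with $t_0/2$ in place of $t_0$, because $t-\nu^{-2}<\tau_{m(t)}\le t$.

Since $\sum_{i=R}^{n-1}1/i=\log(n/R)+O(1/R)$, the sequence $L_n-\log n$ is Cauchy in probability in $C[t_0,t_1]$. It therefore converges in probability, uniformly on compact sets, to a continuous process $\mathcal L$ on $(0,\infty)$.

Now let $n,\nu\to\infty$. Proposition 4 gives, for every $\varepsilon>0$,
$$\lim_{R\to\infty}\limsup_{n,\nu\to\infty}\mathbb P\Big(\sup_{[t_0,t_1]}\big|(H_n-\log n)-(H_R-\log R)\big|>\varepsilon\Big)=0 .$$
Together with Lemma 5, this shows that $H_n-\log n$ converges locally uniformly to $\mathcal L$.

To identify $\mathcal L$, take the layered environment with $\nu=n^2$ and $\ell=n^4$. The left side of (1.1) is $H_n(h\lfloor t\nu\rfloor)-\log n$, and $\nu h\to1$. So $\mathcal L$ and $\mathfrak C$ have the same finite-dimensional distributions, and hence the same law. ∎

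**Corollary 6.** *Let $a_i=i(1+d_i)$, where $d_i$ may depend on $n$. Suppose $|d_i|\le\frac12$ and $\sum_{1\le i<n}|d_i|/i\to0$ as $n\to\infty$. Then $\sup_{[t_0,t_1]}|L_n^a-\log n-\mathcal L|\to0$ in probability, where $\mathcal L$ is built from the same Brownian motions.*

*Proof.* For fixed $R$, we have $|L_R^a-L_R|\le t_1\max_{i<R}i|d_i|\to0$ on $[0,t_1]$. Also $\sum_{i=R}^{n-1}1/a_i=\log(n/R)+O(1/R)+o(1)$. Apply (2.4) and let $R\to\infty$. ∎

## 3. A bound valid for all paths

We return to general $X$. From now on $N$ ranges over $1,2,4,\dots$.

For a path ending at $(n-1,m)$, let $m_i$ be the first column it visits in row $i$, and put $m_n=m$. In row $i$ the path occupies columns $m_i,\dots,m_{i+1}$.

*Strip $N$* consists of the rows $N\le i<2N$. Put
$$\tau_j^N=\sum_{k\le j}(b_k+N)^{-2}.$$
Given a parameter $A\ge1$, we subdivide the strip as follows.

- A *segment* is a level set of $j\mapsto\lceil N^2\tau^N_j/A^2\rceil$.
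- A *cell* is a set $\{i\}\times I$, where $i$ is a row of the strip and $I$ is a segment.
- A *box* is the part of the strip over a level set of $j\mapsto\lceil N\tau_j^N/A^2\rceil$.

The increments of $N^2\tau_j^N$ are at most $1$. Thus each box is an $N\times N$ array of cells, and each segment $I$ satisfies
$$\sum_{j\in I}(b_j+N)^{-2}\le 2A^2/N^2.\tag{3.1}$$
For a path that visits row $N$ and ends in column $m$, define
$$\theta_N=N(\tau_m^N-\tau^N_{m_N}).$$
The columns $m_N,\dots,m$ meet at most $2+\theta_N/A^2$ boxes.

The next lemma uses the level-set method from the theory of greedy lattice animals [CGGK, M].

**Lemma 7.** *Let $p>2$. Attach to the cells $Q$ of strip $N$ independent variables $Z_Q\ge0$ with $\mathbb EZ_Q^p\le1$. Let $\mathcal M\subset\{m\ge1:\tau_m\le t_1\}$. There is a random variable $\Xi_N\ge0$ such that, for all $\lambda\ge1$ and all paths $\pi$ that visit row $N$ and end in a column of $\mathcal M$,*
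$$\frac1N\sum_{Q\cap\pi\ne\emptyset}Z_Q\mathbf 1\{Z_Q>\lambda\}\le(C\lambda^{1-p/2}+\Xi_N)(1+\theta_N/A^2),\tag{3.2}$$
$$\frac1N\sum_{Q\cap\pi\ne\emptyset}Z_Q\le(C+\Xi_N)(1+\theta_N/A^2).\tag{3.3}$$
*We always have $\mathbb E\Xi_N\le CN$. If $|\mathcal M|=1$ or $p>3$, then $\mathbb E\Xi_N\le CN^{-\kappa}$. Here $\kappa>0$ depends only on $p$, and $C$ only on $p,t_1$.*

*Proof.* Consider one box. A *chain* is a set of cells that is totally ordered coordinatewise. The cells met by a path form a chain, and a chain has fewer than $2N$ cells. For $k\le2N$, the number of chains of $k$ cells is at most
$$\binom{N+k-1}{k}^2\le(3eN/k)^{2k}.$$

For $x\in\{1,2,4,\dots\}$, let $J(x)$ be the largest size of a chain on which all $Z_Q>x$. Put $y_x=3e^2Nx^{-p/2}$. Independence and Markov's inequality give
$$\mathbb P(J(x)\ge k)\le(y_x/k)^{2k}e^{-2k}.$$
For $s\ge0$, take $k=\lfloor y_x+s\rfloor+1$. This yields
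$$\mathbb P(J(x)>y_x+s)\le y_x^2e^{-2y_x}e^{-2s}.$$
The $y_x$ form a geometric progression of ratio less than $1/2$, so $\sum_xy_x^2e^{-2y_x}\le C$. Therefore $K=\sup_x(J(x)-y_x)_+$ satisfies $\mathbb P(K>s)\le Ce^{-2s}$.

Let $Z^*$ be the largest $Z_Q$ in the box, so that $\|Z^*\|_p\le N^{2/p}$. Sort the cells of a chain by the dyadic $x$ with $x<Z_Q\le2x$. For every chain,
$$\frac1N\sum_Q Z_Q\mathbf 1\{Z_Q>\lambda\}\le\frac1N\sum_{\lambda/2<x<Z^*}2xJ(x)\le C\lambda^{1-p/2}+U,\qquad U:=\frac{4KZ^*}N .$$
By Hölder's inequality, $\|U\|_q\le C_qN^{2/p-1}$ for $1\le q<p$. The variables $U$ of different boxes are independent.

Let $\Xi_N$ be twice the largest average of $U$ over a run of consecutive boxes whose last box contains a column of $\mathcal M$. Summing over the boxes that meet columns $m_N,\dots,m$ gives (3.2). For (3.3), take $\lambda=1$ and add the at most $2N$ cells per box with $Z_Q\le1$.

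At most $Nt_1+1$ boxes are involved, so
$$\mathbb E\Xi_N\le C_qN^{1/q+2/p-1}.$$
Taking $q=2$ gives $\mathbb E\Xi_N\le CN$. If $p>3$, taking $q=3$ gives a negative exponent.

Suppose finally that $|\mathcal M|=1$. List the variables $U$ backwards from the last box, and pad the list with zeros. Let $\bar U_r$ be the average of the first $r$ terms, and let $u=CN^{2/p-1}$ bound their $L^2$ norms. By nonnegativity,
$$\sup_r\bar U_r\le2\sup_{k\ge0}\bar U_{2^k}\le2u+2\sum_{k\ge0}|\bar U_{2^k}-\mathbb E\bar U_{2^k}| .$$
By independence, the $k$th summand has expectation at most $2^{-k/2}u$. Hence $\mathbb E\Xi_N\le CN^{2/p-1}$. ∎

## 4. Proof of Theorem 2(a)

Put $\beta=1-2/p$. We also prove the following statement, which is needed in Section 5.

> **(∗)** For every $p>2$, the convergence in Theorem 2(a) is locally uniform if $n\le\nu^{\beta/4}$.

As in [BM, MZ], we couple the rows with Brownian motions. We do so independently in each cell. Lemma 7 then lets us absorb the accumulated error into a small change of the drifts.

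**Step 1: the coupling.** We may assume $2\le n\le\nu$. Take $A=1$. Cut row $0$ into cells using the segments of strip $1$, and use $N=1$ in the estimates for that row.

Put $\rho_N=(N/\nu)^\beta$. For a segment $I$ of a strip $N<n$, (3.1) and $N\le\nu\le b_j$ give
$$\sum_{j\in I}b_j^{-2}\le\frac8{N^2},\qquad\Big(\sum_{j\in I}b_j^{-p}\Big)^{1/p}\le C\frac{\rho_N}N.\tag{4.1}$$

In each cell $\{i\}\times I$, apply Sakhanenko's coupling to $(\xi_{ij}/b_j)_{j\in I}$. Do this independently for different cells. After inserting independent Brownian bridges, the Gaussian variables take the form $\sigma(B_i(\tau_j)-B_i(\tau_{j-1}))$, where the $B_i$ are independent standard Brownian motions.

Put $f_i(s)=\sigma B_i(s)-is$. For $Q=\{i\}\times I$ with $i<n$, define
$$Y_Q=\max_{I'\subset I}\Big|\sum_{j\in I'}\Big(w_{ij}-\frac1{b_j}-f_i(\tau_j)+f_i(\tau_{j-1})\Big)\Big|+\max_{j\in I}w_{ij}+2\max_{j\in I}\operatorname*{osc}_{[\tau_{j-1},\tau_j]}f_i .$$
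Set $Y_Q=0$ in rows $i\ge n$. These variables are independent. We claim that
$$\|Y_Q\|_p\le C\rho_N/N.\tag{4.2}$$

To see this, write
$$w_{ij}-\frac1{b_j}=\frac{\xi_{ij}}{b_j}-\frac i{b_j^2}-\frac{i\,\xi_{ij}}{b_j(b_j+i)}+\frac{i^2}{b_j^2(b_j+i)} .$$
By the coupling and (4.1), sums of the first two terms match the increments of $f_i$ with maximal error $C\rho_N/N$ in $L^p$. By (1.3) and (4.1), the last two terms contribute at most $C/\nu\le C\rho_N/N$.

Finally, both $w_{ij}$ and the oscillation of $f_i$ on $[\tau_{j-1},\tau_j]$ have $L^p$ norm at most $C/b_j$. Their maxima over $I$ are therefore controlled by the second bound in (4.1). This proves (4.2).

**Step 2: comparison of paths.** Let $\mathcal M\subset\{m:t_0\le\tau_m\le t_1\}$ and $m\in\mathcal M$. Given $0=s_0\le\dots\le s_n=\tau_m$, let $m_i$ be the least $j\ge1$ with $\tau_j\ge s_i$. These columns define a path $\pi$ from $(0,1)$ to $(n-1,m)$, and every such path arises in this way. We have
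$$\mathrm{Err}:=\Big|w(\pi)-\mu_m-\sum_{i<n}\big(f_i(s_{i+1})-f_i(s_i)\big)\Big|\le\sum_{Q\cap\pi\ne\emptyset}Y_Q .$$
The three terms of $Y_Q$ account, respectively, for the first site of $\pi$ in each column, the sites where $\pi$ enters a new row, and the rounding of the $s_i$.

Apply (3.3) in each strip to $Z_Q=NY_Q/(C\rho_N)$. Row $0$ has at most $t_1+1$ relevant cells, and their total is $\rho_1\Xi_0$ with $\mathbb E\Xi_0\le C$. Put $\Gamma=1+\Xi_0+\sum_{N<n}\Xi_N$. Since $\theta_N\le N(s_n-s_N)$, summing geometric series gives
$$\mathrm{Err}\le C\Gamma\sum_{N<n}\rho_N\big(1+N(s_n-s_N)\big)\le C\Gamma\Big(\frac n\nu\Big)^\beta\Big[1+\sum_{i<n}i\Big(\frac in\Big)^\beta(s_{i+1}-s_i)\Big].\tag{4.3}$$

Let $\delta=(n/\nu)^{\beta/2}$, which tends to $0$. If $|\mathcal M|=1$ or $p>3$, then $\mathbb E\Gamma\le C$. If $n\le\nu^{\beta/4}$, then $\mathbb E\Gamma\le Cn$ and $n\delta\to0$. In each of these three cases, $\delta\Gamma\to0$ in probability. Thus, with probability tending to one, the factor in front of the bracket in (4.3) is at most $\delta$.

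**Step 3: absorbing the error.** For $i<n$, put $a_i^\pm=i(1\pm\delta(i/n)^\beta)$. Build $L_n^{a^\pm}$ and $\mathcal L$ from the standard Brownian motions $\sigma^{-1}B_i(\sigma^2\,\cdot)$. Maximizing over $(s_i)$ on the event just described gives, for all $m\in\mathcal M$,
$$\sigma^2L_n^{a^+}(\tau_m/\sigma^2)-\delta\ \le\ T_n(m)-\mu_m\ \le\ \sigma^2L_n^{a^-}(\tau_m/\sigma^2)+\delta .$$
Since $\sum_{1\le i<n}\delta(i/n)^\beta/i\le C\delta\to0$, Corollary 6 applies to both sides. Therefore
$$\max_{m\in\mathcal M}\big|T_n(m)-\mu_m-\sigma^2\log n-\sigma^2\mathcal L(\tau_m/\sigma^2)\big|\to0\quad\text{in probability.}$$

The coupling does not depend on $\mathcal M$, and $\mathcal L$ is continuous with the law of $\mathfrak C$. Taking $\mathcal M=\{m(t)\}$ for each of finitely many times $t$ proves finite-dimensional convergence. Taking all admissible columns proves locally uniform convergence when $p>3$, and also proves (∗). ∎

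## 5. Proof of Theorem 2(b)

Let $R$ be the largest power of $2$ not exceeding $\nu^{\beta/4}$. We will show that the rows from $R$ upwards contribute a constant plus $o_{\mathbb P}(1)$.

Let $\mathcal M$ be a set of multiples $m$ of $\ell$ with $t_0\le\tau_m\le t_1$. If $p>3$, take all of them. Otherwise take a single one. Since $h\ge\nu^{-2}$, we have $|\mathcal M|\le t_1\nu^2$, and every $m\in\mathcal M$ is at most $\bar m=t_1\nu^2\ell$.

Decrease $\kappa$ in Lemma 7 so that $\kappa\le\min\{(p-2)/8,\,1/4\}$. Set $\varepsilon_p=\beta\kappa/25$.

**Step 0: reductions.** The ranges of $n$ below can be treated separately, by splitting the sequence of parameters. If $n\le R$, part (a) and (1.2) give the result with $c_{n,\nu,\ell}=\sigma^2\log n$.

Suppose next that $n>n':=\lceil(\nu\ell)^6\rceil$. Consider any path from row $n'$ to row $n-1$ within the first $\bar m$ columns. Its expected weight is
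$$\sum_{i=n'}^{n-1}\frac1i+O\Big(\frac{\nu+\ell+\bar m}{n'}\Big).$$
Its weight differs from this expectation by at most
$$2\sum_{j\le\bar m}\ \sup_{k\ge n'}\Big|\sum_{i=n'}^k\frac{\xi_{ij}}{i+b_j}\Big| .$$
This bound does not depend on the path. By Doob's inequality, its expectation is $O(\bar m/\sqrt{n'})=o(1)$. Since $T_{n'}$ is nondecreasing in the column, it follows that
$$T_n(m)=T_{n'}(m)+\sum_{i=n'}^{n-1}\frac1i+o_{\mathbb P}(1)$$
uniformly in $1\le m\le\bar m$.

We may therefore assume $R<n\le n'$. The hypothesis of (b) then gives $\log n\le C\nu^{\varepsilon_p}$. Put
$$A=\log n,\qquad\Delta=A^3 .$$
Then $A\to\infty$. Also $\Delta\le R^{\kappa/2}$ eventually, because $3\varepsilon_p<\beta\kappa/8$.

Use the cells with this value of $A$. For $Q=\{i\}\times I$ in strip $N$, put
$$Z_Q=\frac N{C_1A}\max_{I'\subset I}\Big|\sum_{j\in I'}\frac{\xi_{ij}}{i+b_j}\Big| .$$
By (1.3) and (3.1), a fixed $C_1$ ensures $\mathbb EZ_Q^p\le1$. Lemma 7 applies with $\mathbb E\Xi_N\le CN^{-\kappa}$.

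**Step 1: localization of geodesics.** For a path $\pi$ from row $r$ to $(n-1,m)$, define its *deficit*
$$D(\pi)=\sum_{i=r}^{n-1}\ \sum_{m_i<j\le m_{i+1}}\Big(\frac1{b_j}-\frac1{b_j+i}\Big).$$
For every $b>0$, summing over dyadic $N$ gives
$$\sum_{N\le i}\frac N{(b+N)^2}\le2\int_0^i\frac{dx}{(b+x)^2}=2\Big(\frac1b-\frac1{b+i}\Big).$$
Interchanging sums, we obtain
$$\sum_{r\le N<n}\theta_N\le2D(\pi).\tag{5.1}$$

For a path from $(0,1)$ to $(n-1,m)$,
$$w(\pi)-\mu_m=\sum_{(i,j)\in\pi}\frac{\xi_{ij}}{i+b_j}+\sum_{i=1}^{n-1}\frac1{i+b_{m_i}}-D(\pi).$$
The middle sum is at most $\log n=A$. By (1.3), row $0$ contributes $O_{\mathbb P}(1)$ to the first sum. There are $O(A)$ strips, so (3.3) and (5.1) give
$$w(\pi)-\mu_m\le\Gamma'\big(A^2+D(\pi)/A\big)-D(\pi).$$
Here $\Gamma'=O_{\mathbb P}(1)$ is one random variable that works for all these paths and all $m\in\mathcal M$.

On the other hand, following row $0$ to column $m$ shows that
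$$T_n(m)-\mu_m\ge\sum_{j\le m}\xi_{0j}/b_j\ge-O_{\mathbb P}(1),$$
uniformly in $m\in\mathcal M$. Since $A\to\infty$, with probability tending to one every geodesic to $(n-1,m)$, $m\in\mathcal M$, has deficit at most $\Delta$.

**Step 2: separating the upper rows.** Let $\mathcal P_m$ be the set of paths of deficit at most $\Delta$ that start at some $(R,u)$ and end at $(n-1,m)$. This set is deterministic, and it contains the path in column $m$. Put
$$M(m)=\max_{\pi\in\mathcal P_m}\big[w(\pi)-\mu_m+\mu_u\big],$$
where $u$ is the starting column of $\pi$. On the event of Step 1,
$$T_n(m)-\mu_m=\max_{\pi\in\mathcal P_m}\big[H_R(\tau_u)+w(\pi)-\mu_m+\mu_u\big].$$

For $i\ge R$, we have $\frac1{b_j}-\frac1{b_j+i}\ge\frac R{2b_j^2}$, because $R\le b_j$. Every path in $\mathcal P_m$ therefore satisfies
$$\tau_m-\tau_u\le2\Delta/R\longrightarrow0.\tag{5.2}$$
By (∗), $H_R-\sigma^2\log R$ converges locally uniformly to a continuous process. So we may replace $H_R(\tau_u)$ by $H_R(\tau_m)$ with a uniformly small error:
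$$\max_{m\in\mathcal M}|T_n(m)-T_R(m)-M(m)|\to0\quad\text{in probability.}\tag{5.3}$$

**Step 3: concentration of $M(m)$.** In every cell of a strip $N\ge R$ with $Z_Q>N^{1/4}$, replace all $X_{ij}$ by $1$. Let $\widetilde M(m)$ be the resulting value of $M(m)$.

By (5.1), paths in $\mathcal P_m$ have $\theta_N/A^2\le2A$. Thus (3.2), with $\lambda=N^{1/4}$, gives
$$\max_{m\in\mathcal M}|M(m)-\widetilde M(m)|\le CA^2\sum_{N\ge R}\big(N^{-(p-2)/8}+\Xi_N\big)=O_{\mathbb P}(A^2R^{-\kappa})=o_{\mathbb P}(1).$$

Regard the vector of original variables in each cell as one coordinate $\omega_Q$. After the replacement, the centered weight that any path collects in a cell of strip $N$ has absolute value at most $C_1AN^{-3/4}$. Hence Talagrand's hypothesis holds for $\widetilde M(m)$, with $\alpha_Q=2C_1AN^{-3/4}$ on the cells of a maximizing path and $\alpha_Q=0$ elsewhere.

A path in $\mathcal P_m$ meets at most $2N(2+2A)$ cells of strip $N$. Therefore
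$$\sum_Q\alpha_Q^2\le C\sum_{N\ge R}A^3N^{-1/2}\le C\Delta R^{-1/2}\le CR^{-1/4}.$$
For every $x>0$, Talagrand's inequality and a union bound give
$$\mathbb P\Big(\max_{m\in\mathcal M}|\widetilde M(m)-\operatorname{med}\widetilde M(m)|\ge x\Big)\le4t_1\nu^2\exp(-x^2R^{1/4}/C).$$
This tends to zero because $R\ge\nu^{\beta/4}/2$. Consequently,
$$\max_{m\in\mathcal M}|M(m)-\operatorname{med}\widetilde M(m)|\to0\quad\text{in probability.}\tag{5.4}$$

**Step 4: the centering does not depend on time.** Let $m$ be a multiple of $\ell$ with $\tau_m>2\Delta/R$. By (5.2), every path in $\mathcal P_{m+\ell}$ starts in a column $u>\ell$. By periodicity, translation by $\ell$ columns is therefore a bijection from $\mathcal P_m$ to $\mathcal P_{m+\ell}$.

It follows that $M(m)$ has the same law for all such $m$. Let $c_0$ be a median of this law. It does not depend on $t_0,t_1$ or $\mathcal M$.

By (5.4), $\max_{m\in\mathcal M}|\operatorname{med}\widetilde M(m)-c_0|\to0$. Combining this with (5.3) and (5.4), we get
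$$\max_{m\in\mathcal M}|T_n(m)-T_R(m)-c_0|\to0\quad\text{in probability.}$$
Take $c_{n,\nu,\ell}=\sigma^2\log R+c_0$. The result follows from (∗), applied to $H_R$, and (1.2). For $p\le3$, apply the last display separately at each of finitely many times. ∎

## 6. Proof of Proposition 3

**(i)** Choose $q\in(p,3)$ and $\gamma\in(q-2,1)$. Let $X$ be a Pareto variable with tail exponent $q$, scaled to have mean $1$. Let $n=\lfloor\nu^\gamma\rfloor$, and fix $0<\eta<(2+\gamma)/q-1$.

The number of sites with $1\le i<n$ and $1\le\tau_j\le2$ is of order $\nu^{2+\gamma}$. With probability tending to one, one of them has $X_{ij}>\nu^{1+\eta}$, and hence $w_{ij}>\nu^\eta/2$. The path that follows row $0$ to this column and then climbs it shows that
$$\sup_{[1,2]}H_n\ge\nu^\eta/2-O_{\mathbb P}(1).$$
Theorem 2(a) gives $H_n(1)=\sigma^2\log n+O_{\mathbb P}(1)$. The oscillation of $H_n$ on $[1,2]$ therefore tends to infinity in probability.

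**(ii)** Put $n=\lfloor y\nu/2\rfloor$ and $m=m(1)$. Then
$$T_{2n}(m)-T_n(m)\ge\sum_{i=n}^{2n-1}w_{im},$$
and the right side converges in probability to $d=\log\frac{1+y}{1+y/2}>0$. Choose a bounded $X$ with $\sigma^2\log2<d$. Then
$$H_{2n}(1)-\sigma^2\log(2n)\ \ge\ H_n(1)-\sigma^2\log n+(d-\sigma^2\log2)-o_{\mathbb P}(1).$$
The two centered variables cannot both converge in law to $\mathfrak C_\sigma(1)$, although $n$ and $2n$ are both at most $y\nu$. ∎

## References

- [A] A. Ahn, Extremal singular values of random matrix products and Brownian motion on $\mathrm{GL}(N,\mathbb C)$, *Probab. Theory Related Fields* 187 (2023), 949–997.
- [ABK] G. Akemann, Z. Burda, M. Kieburg, From integrable to chaotic systems: universal local statistics of Lyapunov exponents, *EPL* 126 (2019), 40001.
- [BaS] J. Baik, T. Suidan, A GUE central limit theorem and universality of directed first and last passage site percolation, *Int. Math. Res. Not.* (2005), 325–337.
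- [BCS] M. Balázs, E. Cator, T. Seppäläinen, Cube root fluctuations for the corner growth model associated to the exclusion process, *Electron. J. Probab.* 11 (2006), 1094–1132.
- [BM] T. Bodineau, J. Martin, A universality property for last-passage percolation paths close to the axis, *Electron. Commun. Probab.* 10 (2005), 105–112.
- [BS] S. Berezin, E. Strahov, Last-passage percolation and product-matrix ensembles, *Ann. Henri Poincaré* (2026). Numbering refers to arXiv:2503.22801.
- [CGGK] J. T. Cox, A. Gandolfi, P. Griffin, H. Kesten, Greedy lattice animals I: upper bounds, *Ann. Appl. Probab.* 3 (1993), 1151–1169.
- [CP] E. Cator, L. Pimentel, On the local fluctuations of last-passage percolation models, *Stochastic Process. Appl.* 125 (2015), 538–551.
- [E] E. Emrah, Limit shapes for inhomogeneous corner growth models with exponential and geometric weights, *Electron. Commun. Probab.* 21 (2016); arXiv:1502.06986.
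- [EJS] E. Emrah, C. Janjigian, T. Seppäläinen, Anomalous geodesics in the inhomogeneous corner growth model, arXiv:2408.13382.
- [GW] P. Glynn, W. Whitt, Departures from many queues in series, *Ann. Appl. Probab.* 1 (1991), 546–572.
- [LWW] D.-Z. Liu, D. Wang, Y. Wang, Lyapunov exponent, universality and phase transition for products of random matrices, *Comm. Math. Phys.* 399 (2023), 1811–1855.
- [M] J. Martin, Linear growth for greedy lattice animals, *Stochastic Process. Appl.* 98 (2002), 43–66.
- [MZ] S. McKeown, X. Zhang, Near-the-axis universality in last passage percolation, arXiv:2509.25059.
- [R] M. Rahman, The extreme statistics of some noncolliding Brownian processes, arXiv:2604.03206.
- [S] A. I. Sakhanenko, Estimates in the invariance principle, *Trudy Inst. Mat. (Novosibirsk)* 5 (1985), 27–44. For an English statement see A. Yu. Zaitsev, The accuracy of strong Gaussian approximation for sums of independent random vectors, *Russian Math. Surveys* 68 (2013), 721–761.
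- [T] M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, *Publ. Math. IHÉS* 81 (1995), 73–205.
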